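\documentclass[11pt,a4paper,oneside]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\tw}{tw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\si}{\mathrm{si}}

\title{Super Stable Tensegrities and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The super stability number of a multigraph is the largest dimension in which it can be realized as a super stable tensegrity. Oba and Tanigawa showed that it is one less than the Colin de Verdi\`{e}re number $\nu$. It never exceeds the treewidth, and we determine how far below the treewidth it can lie. Every connected multigraph of treewidth greater than $d(d+5)$ has a $d$-dimensional super stable realization, and the quadratic order is optimal. In particular, the treewidth is at most $\nu^2+5\nu$. Previous bounds came from the excluded grid theorem, which at present gives the exponent six and cannot give $O(\nu^2)$. We also show that, for $2$-connected multigraphs, requiring the points of the tensegrity to be distinct costs at most one dimension.
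\end{abstract}

\section{Introduction}\label{sec:intro}

A tensegrity keeps its shape because cables in tension and struts in compression hold each other in balance. Whether such a balance can be achieved in a given dimension depends on the pattern in which the members are joined. In dimension three the admissible patterns are described by a finite list of minors~\cite{OT}, but much less is known in higher dimensions. In this paper we treat all dimensions at once and determine, up to a constant factor, how large the treewidth must be to guarantee a stable realization.

Formally, a \emph{tensegrity realization} of a multigraph $G$ is a triple $(G,\sigma,p)$, where $p$ places the vertices in a Euclidean space and $\sigma$ declares each edge to be a \emph{cable} ($+$) or a \emph{strut} ($-$). Cables may not get longer and struts may not get shorter, so a cable and a strut in parallel act as a bar. The realization is \emph{$d$-dimensional} if its points span an affine space of dimension $d$, and \emph{injective} if they are distinct. Connelly's \emph{super stability}~\cite{Co}, recalled in Section~\ref{sec:prelim}, is the standard certificate that every placement obeying these constraints is congruent to $p$.

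Oba and Tanigawa~\cite{OT} introduced the \emph{super stability number} $\lambda(G)$, the largest dimension of a super stable realization of $G$. They compared it with the \emph{realizable dimension} $\rd(G)$, the least $d$ such that the constraints of every tensegrity realization of $G$ can be met in $\R^d$, and with the treewidth $\tw(G)$. They proved that
\[
\nu(G)-1=\lambda(G)\le \rd(G)\le \tw(G),
\]
where $\nu$ is the spectral parameter of Colin de Verdi\`{e}re~\cite{CdV}.

How far apart can the two ends of this chain be? The question goes back to the paper in which $\nu$ was introduced. There Colin de Verdi\`{e}re showed that $\nu$ grows linearly on triangular lattices, so that the excluded grid theorem bounds $\tw$ by a function of $\nu$. To our knowledge this has remained the only general method. Up to polylogarithmic factors, it gives $\tw=O(\nu^9)$ with the grid theorem of Chuzhoy and Tan~\cite{CT}, and $\tw=O(\nu^6)$ with the recent one of Hajiaghayi~\cite{Haj}. Our main theorem gives the true order of magnitude.

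\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $G$ be a connected multigraph with $\tw(G)>d(d+5)$. Then $G$ has a $d$-dimensional super stable tensegrity realization. If $G$ is $2$-connected, the realization can be chosen to be injective.
\end{theorem}

\begin{corollary}\label{cor:nu}
Every multigraph $G$ satisfies $\nu(G)-1\le \tw(G)\le \nu(G)^2+5\nu(G)$.
\end{corollary}

The quadratic order is optimal, even for $3$-regular graphs (Proposition~\ref{prop:tight}). It is also beyond the reach of grid minors, because treewidth of order $g^2\log g$ is needed to force a $g\times g$ grid~\cite{RST}. Corresponding bounds follow for the realizable dimension of Belk and Connelly~\cite{BC} and for the Gram dimension of Laurent and Varvitsiotis~\cite{LV}.

The proof rests on a new construction of stress matrices. We write $G^=$ for the multigraph in which the adjacent pairs of $G$ are joined by exactly two edges each.

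\begin{theorem}\label{thm:local}
Let $b_1,\dots,b_k$ be distinct vertices of a simple graph $G$. Suppose that, for all $i<j$, the vertices $b_i$ and $b_j$ are adjacent or are joined by $2i-1$ internally disjoint paths containing no other $b_h$. Then $\nu(G^=)\ge k$.
\end{theorem}

The closest earlier results bound $\nu$ from below by the connectivity~\cite{LSS,vdH} and by the minimum degree~\cite{Hall}. Both quantities are at most five on planar graphs and all their minors. Theorem~\ref{thm:local} asks for high connectivity only among $k$ chosen vertices, which planar graphs can have. Wei{\ss}auer~\cite{W} proved that treewidth at least $2k^2$ forces a minor with $k$ vertices no two of which can be separated by fewer than $k$ vertices. We prove a variant of his theorem that fits the hypothesis above.

These two steps produce a framework made of bars, whose points may coincide. The last step turns it into an injective tensegrity.

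\begin{theorem}\label{thm:injective}
Let $G$ be a connected multigraph and let $1\le d<\lambda(G^=)$. Then $G$ has a $d$-dimensional super stable tensegrity realization. If $G$ is $2$-connected, the realization can be chosen to be injective.
\end{theorem}

Oba and Tanigawa proved this when $G$ has a $K_{d+2}$ minor, and asked which multigraphs have an injective super stable realization in dimension three. Since $\lambda(G)\le\lambda(G^=)$, Theorem~\ref{thm:injective} determines the largest injective dimension of every $2$-connected multigraph to within one. We do not settle their conjecture that $\lambda(G)=\rd(G)$.

\medskip

Section~\ref{sec:prelim} collects definitions and known results. We prove Theorem~\ref{thm:local} in Section~\ref{sec:construction} and combine it with tree decompositions in Section~\ref{sec:tree}. Theorem~\ref{thm:injective} is proved in Section~\ref{sec:injective}. In Section~\ref{sec:relation} we deduce Theorem~\ref{thm:main} and discuss its sharpness.

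\medskip

Multigraphs are finite, nonempty and loopless. The underlying simple graph of $G$ is $\si(G)$, and $\tw(G)=\tw(\si(G))$. For $R\subseteq V(G)$, we write $G[R]$ for the induced subgraph and $N(R)$ for the set of vertices outside $R$ with a neighbor in $R$. We call $R$ \emph{connected} if $G[R]$ is connected. An \emph{$X$--$Y$ path} has one end in $X$ and the other in $Y$, and may consist of a single vertex. The submatrix of $A$ with rows $X$ and columns $Y$ is $A[X,Y]$, and $A^+$ is the Moore--Penrose inverse. We write $\bm e_v$ for a unit coordinate vector and put $F_{uv}=(\bm e_u-\bm e_v)(\bm e_u-\bm e_v)^\top$.

\section{Super Stability and the Strong Arnold Property}\label{sec:prelim}

\subsection{Super stability}

For an edge weight $\omega:E(G)\to\R$, let $L_{G,\omega}=\sum_{e=uv}\omega(e)F_{uv}$. A $d$-dimensional realization $(G,\sigma,p)$ with $p:V(G)\to\R^d$ is \emph{super stable} if it satisfies the following two conditions.
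\begin{description}
\item[Stress condition.] For some $\omega$ with $\sigma(e)\omega(e)>0$ on all edges, $L_{G,\omega}$ is positive semidefinite, has nullity $d+1$, and has every coordinate of $p$ in its kernel.
\item[Conic condition.] No nonzero symmetric $d\times d$ matrix $S$ satisfies $(p(u)-p(v))^\top S(p(u)-p(v))=0$ for all edges $uv$.
\end{description}
For a disconnected multigraph, $\lambda$ is defined as the maximum over the components.

\subsection{Spectral certificates}

For a simple graph $G$, let $\cA(G)$ be the linear space of real symmetric matrices $A$ indexed by $V(G)$ such that $A[u,v]=0$ whenever $u,v$ are distinct and nonadjacent. A matrix $A\in\cA(G)$ has the \emph{Strong Arnold Property} (SAP) if $X=0$ is the only symmetric matrix with $AX=0$ that vanishes on the diagonal and on the edges. We call $A\in\cA(G)$ a \emph{certificate of order $k$} if it is positive semidefinite, has nullity $k$, and has the SAP.

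For a multigraph $G$, the number $\nu(G)$ is the largest order of a certificate of $\si(G)$ that is nonzero at every pair joined by exactly one edge~\cite{CdV,vdH}. Thus $\nu(G^=)$ is the largest order of any certificate of $\si(G)$, and $\nu(G)\le\nu(G^=)$.

If the rows of $P$ form a basis of $\ker A$, then the columns $p(v)$ of $P$ form a \emph{kernel representation} of $A$. The following reformulations of the SAP are standard.

\begin{proposition}\label{prop:sap}
Let $A\in\cA(G)$ have kernel $K$ and kernel representation $p$. The following are equivalent.
\begin{description}
\item[(i)] $A$ has the SAP.
\item[(ii)] No nonzero symmetric $S$ satisfies $p(u)^\top Sp(v)=0$ for all $u,v$ with $u=v$ or $uv\in E(G)$.
\item[(iii)] Every symmetric bilinear form on $K$ is the restriction of a matrix in $\cA(G)$.
\end{description}
\end{proposition}

\begin{proof}
The symmetric solutions of $AX=0$ are the matrices $P^\top SP$ with $S$ symmetric, so (i) and (ii) are equivalent. The restriction map is $\Delta\mapsto P\Delta P^\top$. A symmetric $S$ is orthogonal to its image exactly when $P^\top SP$ is orthogonal to $\cA(G)$, so (ii) and (iii) are equivalent.
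\end{proof}

If $D$ is an invertible diagonal matrix and $A$ is a certificate, then $DAD$ is a certificate with kernel representation $p(v)/D[v,v]$. We use this to pass from certificates to tensegrities. The verification of the conic condition follows Connelly, Gortler and Theran~\cite{CGT}.

\begin{proposition}\label{prop:convert}
Let $d\ge1$ and let $A$ be a certificate of order $d+1$ of a simple graph $H$. Suppose that $A$ is nonzero on every edge and that any two vectors of its kernel representation are linearly independent. Then $H$ is connected and has an injective $d$-dimensional super stable realization.
\end{proposition}

\begin{proof}
No vector of the kernel representation is zero, so some $z\in\ker A$ has no zero entry. If $H$ were disconnected, we could write $z=x+y$, where $x$ is the restriction of $z$ to one component. Then $xy^\top+yx^\top$ would violate the SAP. So $H$ is connected.

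Let $D=\mathrm{diag}(z)$ and $L=DAD$. Then $L\bm1=0$, and hence $L=L_{H,\omega}$ with $\omega(uv)=-L[u,v]\ne0$. We may take a kernel representation of $L$ of the form $(q(v),1)$. The map $q:V(H)\to\R^d$ is injective and its image spans $\R^d$ affinely. With $\sigma=\mathrm{sign}\,\omega$, the stress condition holds for $(H,\sigma,q)$.

Suppose that $S$ is symmetric and that $X[u,v]:=(q(u)-q(v))^\top S(q(u)-q(v))$ vanishes on the edges. Put $\phi(v)=q(v)^\top Sq(v)$. For an edge $uv$ we have $\phi(u)-\phi(v)=2q(v)^\top S(q(u)-q(v))$. Multiplying by $\omega(uv)$ and summing over the neighbors $u$ of $v$ gives $L\phi=0$. If $Q$ has columns $q(v)$, then $X=\phi\bm1^\top+\bm1\phi^\top-2Q^\top SQ$, so $LX=0$. The SAP gives $X=0$. Therefore
\[
2(q(u)-q(w))^\top S(q(v)-q(w))=X[u,w]+X[v,w]-X[u,v]=0
\]
for all $u,v,w$, and so $S=0$.
\end{proof}

An \emph{ear} of a multigraph $H$ is a new path with at least one edge, whose ends are distinct vertices of $H$ and whose internal vertices lie outside $H$. We use the following results.

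\begin{theorem}[Oba and Tanigawa~\cite{OT}]\label{thm:OT}
Let $G$ and $H$ be multigraphs.
\begin{description}
\item[(a)] $\nu(G)-1=\lambda(G)\le\rd(G)\le\rd(G^=)\le\tw(G)$.
\item[(b)] If $H$ is a minor of $G$, then $\lambda(H)\le\lambda(G)$. If, moreover, $G$ is connected and $H$ has a $d$-dimensional super stable realization, then so does $G$.
\item[(c)] If $H$ is connected and has an injective $d$-dimensional super stable realization, then so does every multigraph obtained from $H$ by attaching an ear.
\end{description}
\end{theorem}

\section{Constructing Certificates from Disjoint Paths}\label{sec:construction}

The proof of Theorem~\ref{thm:local} has a mechanical meaning. We regard $G-\{b_1,\dots,b_k\}$ as an elastic body with a generic stiffness matrix. Each $b_i$ exerts forces on its neighbors, and these forces displace the whole body. We choose the forces so that those of one vertex do no work on the displacement caused by another, unless the two are adjacent. The $k$ displacements then become $k$ independent motions of zero energy. Since all of them share one body, the paths for different pairs are allowed to intersect.

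We first need to know that a generic body transmits as many independent displacements as it has disjoint paths. This is a known fact about Gaussian graphical models~\cite{STD}, and we include the short proof.

\begin{lemma}\label{lem:generic}
Every simple graph $H$ has a positive definite matrix $M\in\cA(H)$ such that, for all $X,Y\subseteq V(H)$, the rank of $M^{-1}[X,Y]$ is at least the maximum number of disjoint $X$--$Y$ paths.
\end{lemma}

\begin{proof}
Fix disjoint paths $P_1,\dots,P_t$, where $P_s$ has ends $x_s$ and $y_s$. Let $M_0=I+\sum F_{uv}$, where the sum runs over the edges of these paths. This matrix is positive definite and block diagonal. The block of $P_s$ is tridiagonal with nonzero entries next to the diagonal, so the cofactor formula gives $M_0^{-1}[x_s,y_s]\ne0$. Also $M_0^{-1}[x_s,y_{s'}]=0$ for $s\ne s'$.

Hence $M\mapsto\det M^{-1}[\{x_1,\dots,x_t\},\{y_1,\dots,y_t\}]$ is a nonzero rational function on $\cA(H)$. There are finitely many families of disjoint paths, and the positive definite matrices form a nonempty open subset of $\cA(H)$. So all these functions are nonzero at some positive definite $M$.
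\end{proof}

The forces are chosen one after another, in the spirit of the orthogonal representations of Lov\'asz, Saks and Schrijver~\cite{LSS}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $U=V(G)\setminus\{b_1,\dots,b_k\}$. If $U$ is empty, then $G=K_k$ and the zero matrix is a certificate of order $k$. So assume that $U\ne\emptyset$. Let $Y_j$ be the set of neighbors of $b_j$ in $U$, and let
\[
I_j=\{i<j: b_ib_j\notin E(G)\}.
\]
We regard $\R^{Y_j}$ as the subspace of $\R^U$ consisting of the vectors supported on $Y_j$. Take $M$ as in Lemma~\ref{lem:generic} for $G[U]$, and put $\Gamma=M^{-1}$. For $i\in I_j$, the interiors of the given paths are $2i-1$ disjoint $Y_i$--$Y_j$ paths in $G[U]$. Hence
\begin{equation}\label{eq:rank}
\rank\Gamma[Y_j,Y_i]\ge 2i-1\qquad(i\in I_j).
\end{equation}

We claim that there are vectors $f_i\in\R^{Y_i}$ such that, for every $j$,
\begin{gather}
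f_j^\top\Gamma f_i=0\quad\text{for all }i\in I_j,\label{eq:orth}\\
\text{the vectors }(\Gamma f_i)|_{Y_j}\ (i\in I_j)\text{ are linearly independent.}\label{eq:indep}
\end{gather}
Suppose that $f_1,\dots,f_{i-1}$ have been chosen, and let
\[
W_i=\{f\in\R^{Y_i}: f^\top\Gamma f_h=0\text{ for all }h\in I_i\}.
\]
This subspace has codimension at most $i-1$ in $\R^{Y_i}$. Consider any $j$ with $i\in I_j$. By \eqref{eq:rank}, the image of $W_i$ under $f\mapsto(\Gamma f)|_{Y_j}$ has dimension at least $(2i-1)-(i-1)=i$. Thus the vectors $f\in W_i$ whose image lies in the span of $(\Gamma f_1)|_{Y_j},\dots,(\Gamma f_{i-1})|_{Y_j}$ form a proper subspace of $W_i$. We choose $f_i\in W_i$ outside these finitely many subspaces. This proves the claim.

Let $B$ be the matrix with columns $f_1,\dots,f_k$. Listing $U$ first and then $b_1,\dots,b_k$, define
\[
A=\begin{pmatrix}M&B\\ B^\top&B^\top\Gamma B\end{pmatrix}.
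\]
We have $A\in\cA(G)$ by \eqref{eq:orth} and the supports of the $f_i$. The block $M$ is positive definite and its Schur complement is zero. So $A$ is positive semidefinite with kernel $\{(-\Gamma Bc,c):c\in\R^k\}$. A kernel representation is
\[
p(b_j)=\bm e_j,\qquad p(u)=-\big((\Gamma f_1)(u),\dots,(\Gamma f_k)(u)\big)^\top\quad(u\in U).
\]

It remains to check the SAP. Let $S$ be a symmetric matrix satisfying the equations in Proposition~\ref{prop:sap}(ii). The equations among $b_1,\dots,b_k$ give $S[i,j]=0$ whenever $i=j$ or $b_ib_j\in E(G)$. The edges from $b_j$ to $Y_j$ give
\begin{equation}\label{eq:column}
\sum_{i=1}^k S[i,j]\,(\Gamma f_i)|_{Y_j}=0.
\end{equation}
Suppose that $S\ne0$, and let $j$ be the index of its last nonzero column. By symmetry $S[i,j]=0$ for $i>j$, so this column is supported on $I_j$. Then \eqref{eq:column} contradicts \eqref{eq:indep}. Hence $A$ is a certificate of order $k$.
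\end{proof}

\noindent{\bf Example (Planar graphs).}
Take the grid with $2k$ rows and $2k^2$ columns. Divide its top row into $k$ segments of $2k$ vertices, and contract the segments to vertices $b_1,\dots,b_k$. Any two of them are joined by $2k-1$ nested paths through the lower rows. Thus Theorem~\ref{thm:local} applies, although the graph has no $K_5$ minor.

\section{Super Stability Number and Tree Decompositions}\label{sec:tree}

Recall that a \emph{tree decomposition} of $G$ assigns a vertex set, called a \emph{bag}, to each node of a tree. The ends of every edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} is the least possible size of a largest bag, minus one.

Let $C_1,\dots,C_k$ be disjoint nonempty connected vertex sets of a simple graph $G$. We call this sequence \emph{linked} if, for all $i<j$, either some edge joins $C_i$ and $C_j$, or $G-(C_1\cup\dots\cup C_k)$ contains $2i-1$ disjoint $N(C_i)$--$N(C_j)$ paths. Contracting the sets of a linked sequence yields the hypothesis of Theorem~\ref{thm:local}.

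The next lemma is a variant of Wei{\ss}auer's theorem~\cite{W}. Its proof maintains a family of connected sets that covers the boundary of the unexplored region, as in the separator theorem of Alon, Seymour and Thomas~\cite{AST}.

\begin{lemma}\label{lem:linked}
Let $k\ge2$. If a simple graph $G$ has no linked sequence of length $k$, then $\tw(G)\le(k-2)(k+3)$.
\end{lemma}

\begin{proof}
If $k=2$, then $G$ has no edges and the statement holds. Let $k\ge3$, and set
\[
t_1=1,\qquad t_i=2i-2\quad(2\le i\le k-1),\qquad t_k=2k-4.
\]
The sum of these numbers is $k^2-k-1$. Call a nonempty connected set $R$ \emph{guarded} if there are disjoint sets $C_1,\dots,C_k\subseteq V(G)\setminus R$, each empty or connected, such that
\[
N(R)\subseteq C_1\cup\dots\cup C_k\qquad\text{and}\qquad|N(R)\cap C_i|\le t_i\quad(1\le i\le k).
\]

We claim that every guarded set $R$ has a subset $Z$ with $1\le|Z|\le2k-4$ such that every component $R'$ of $G[R\setminus Z]$ is guarded. Note that $N(R')\subseteq N(R)\cup Z$ for every such component.

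Suppose first that some $C_i$ is disjoint from $N(R)$. Choose any $v\in R$ and put $Z=\{v\}$. Replacing $C_i$ by $\{v\}$ shows that every $R'$ is guarded.

Now suppose that every $C_i$ meets $N(R)$. In particular, every $C_i$ is nonempty. Since the sequence is not linked, there are $i<j$ such that $G[R]$ has at most $2i-2$ disjoint paths between
\[
X=N(C_i)\cap R\qquad\text{and}\qquad Y=N(C_j)\cap R.
\]
By Menger's theorem, some $Z\subseteq R$ with $|Z|\le2i-2$ meets all $X$--$Y$ paths of $G[R]$, and there are $|Z|$ disjoint such paths, each containing exactly one vertex of $Z$. The sets $X$ and $Y$ are nonempty and $R$ is connected, so $Z\ne\emptyset$. Hence $2\le i\le k-1$ and $|Z|\le\min\{t_i,t_j\}\le2k-4$.

No component $R'$ of $G[R\setminus Z]$ meets both $X$ and $Y$. Suppose that $R'\cap X=\emptyset$. Enlarge $C_i$ to $C_i'$ by adding the segments of the $|Z|$ paths from their ends in $X$ up to and including their vertices in $Z$. Then $C_i'$ is connected and contains $Z$. Each added vertex outside $Z$ lies in a component of $G[R\setminus Z]$ that meets $X$, so $C_i'$ is disjoint from $R'$. Moreover, $R'$ has no neighbor in $C_i$, and its neighbors in $R$ lie in $Z$. Thus $N(R')\cap C_i'\subseteq Z$, and replacing $C_i$ by $C_i'$ shows that $R'$ is guarded. If $R'\cap Y=\emptyset$, we enlarge $C_j$ in the same way. This proves the claim.

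We now show by induction on $|R|$ that, for every guarded $R$, the graph $G[R\cup N(R)]$ has a tree decomposition with bags of size at most $k^2+k-5$, one of which contains $N(R)$. Take $Z$ as in the claim and create the bag $N(R)\cup Z$. Its size is at most
\[
(k^2-k-1)+(2k-4)=k^2+k-5.
\]
For each component $R'$ of $G[R\setminus Z]$, take the decomposition given by induction, and join a node whose bag contains $N(R')$ to the new node. The result is the required decomposition.

Every component of $G$ is guarded, with all $C_i$ empty. Hence $\tw(G)\le k^2+k-6=(k-2)(k+3)$.
\end{proof}

\begin{theorem}\label{thm:bars}
Every multigraph $G$ satisfies $\tw(G)\le\lambda(G^=)\,(\lambda(G^=)+5)$.
\end{theorem}

\begin{proof}
Let $k=\lambda(G^=)+2$, and suppose that $\si(G)$ has a linked sequence of length $k$. Contracting its sets and simplifying gives a graph $H$ with $\nu(H^=)\ge k$, by Theorem~\ref{thm:local}. Since $H^=$ is a minor of $G^=$, Theorem~\ref{thm:OT} yields $\lambda(G^=)\ge k-1$, a contradiction. Now apply Lemma~\ref{lem:linked}.
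\end{proof}

\section{Constructing Injective Realizations}\label{sec:injective}

A certificate may vanish on edges, and its kernel representation may contain parallel vectors. In this section we remove both defects by giving up one dimension of the kernel. Subsection~\ref{subsec:perturb} describes the perturbation. Subsection~\ref{subsec:minimal} shows that parallel vectors have a simple structure in a minimal subgraph, and Subsection~\ref{subsec:separate} uses this structure to separate them.

\subsection{Perturbing a certificate}\label{subsec:perturb}

The following is the usual application of the implicit function theorem to the SAP, with the first-order terms made explicit.

\begin{lemma}\label{lem:perturb}
Let $A$ be a certificate of a simple graph $H$, with kernel $K$. Let $\Delta\in\cA(H)$ restrict to a positive semidefinite form $\beta$ on $K$, and let $K'\subseteq K$ be the kernel of $\beta$. Then, for all small $t>0$, there is a certificate $A_t=A+t\Delta+O(t^2)$ of $H$ and a linear isomorphism $x\mapsto x_t$ from $K'$ to $\ker A_t$ such that
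\begin{equation}\label{eq:first}
x_t=x-tA^+\Delta x+O(t^2).
\end{equation}
\end{lemma}

\begin{proof}
Write matrices in blocks with respect to the orthogonal decomposition $K\oplus K^\perp$, with indices $0$ and $1$. For $B\in\cA(H)$ near $A$, the block $B_{11}$ is positive definite. Put
\[
\Psi(B)=B_{00}-B_{01}B_{11}^{-1}B_{10}.
\]
Then $\Psi(A)=0$, and the derivative of $\Psi$ at $A$ is the restriction map $B\mapsto B_{00}$. By Proposition~\ref{prop:sap}, this map has a linear right inverse $\Phi$.

At $(t,Y)=(0,0)$, the function $\Psi(A+t\Delta+\Phi(Y))-t\beta$ vanishes, its derivative in $t$ is zero, and its derivative in $Y$ is the identity. By the implicit function theorem it vanishes along a curve $Y(t)=O(t^2)$. Set $A_t=A+t\Delta+\Phi(Y(t))$. The Schur complement $\Psi(A_t)$ equals $t\beta$. So, for small $t>0$, the matrix $A_t$ is positive semidefinite and its kernel consists of the vectors
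\[
x_t=x-(A_t)_{11}^{-1}(A_t)_{10}\,x\qquad(x\in K').
\]
This gives \eqref{eq:first}. Finally, the restriction map from $\cA(H)$ to the forms on $K'$ is surjective. Surjectivity is an open condition and $x_t\to x$, so $A_t$ has the SAP for small $t$.
\end{proof}

Since $\beta$ can be prescribed arbitrarily, a graph with a certificate of order $k$ has certificates of all smaller orders.

\subsection{Minimal subgraphs}\label{subsec:minimal}

Given a kernel representation $p$, a \emph{class} is a maximal set of vertices on which $p$ is constant. A vertex is \emph{inner} if all its neighbors belong to its class.

\begin{lemma}\label{lem:minimal}
Let $k\ge3$. Suppose that a simple graph $H$ has a certificate of order $k$, but no proper subgraph does. Then $H$ has a certificate $A$ of order $k$, with kernel representation $p$, such that:
\begin{description}
\item[(i)] every $p(v)$ is nonzero, and the vectors of any two different classes are linearly independent;
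\item[(ii)] if $u\ne v$ lie in a class $C$, then no vector $h$ supported on the inner vertices of $C$ satisfies $Ah=\bm e_u-\bm e_v$.
\end{description}
\end{lemma}

\begin{proof}
Start with any certificate $A$ of order $k$, with kernel $K$. Each modification below preserves the SAP by Proposition~\ref{prop:sap}(ii), because it removes only trivial or repeated equations.

If $p(v)=0$, then $K$ lies in the hyperplane $x(v)=0$. Restricting the quadratic form of $A$ to this hyperplane gives a certificate of order $k$ of $H-v$, which is impossible. So all $p(v)$ are nonzero. After a diagonal scaling, parallel vectors are equal, and (i) holds.

Next, no inner vertex has degree one. Indeed, suppose that $v$ is inner and $u$ is its only neighbor. Then $K$ lies in the hyperplane $x(v)=x(u)$. Substituting $x(u)$ for $x(v)$ in the quadratic form again gives a certificate of order $k$ of $H-v$.

Moreover, each class induces a forest. Otherwise some class contains an edge $uv$ and a path from $u$ to $v$ that avoids this edge. Let $m$ be the length of the path, and let $L'$ be the sum of $F_{ww'}$ over its edges. By the Cauchy--Schwarz inequality, $mL'\succeq F_{uv}$. With $a=A[u,v]$, the matrix $aF_{uv}+|a|mL'$ is therefore positive semidefinite, and it vanishes on $K$. Adding it to $A$ keeps the kernel and makes the entry at $uv$ zero. This gives a certificate of order $k$ of $H-uv$, which is impossible.

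For an edge $ww'$ inside a class, adding a positive multiple of $F_{ww'}$ to $A$ also keeps the kernel. We may thus assume that $A[w,w']<0$ on all such edges.

To prove (ii), suppose that such a vector $h$ exists. Let
\[
L=\sum_{ww'\in E(H[C])}(-A[w,w'])F_{ww'},
\]
a Laplacian of the forest $H[C]$ with positive weights. If $w\in C$ is inner, the column $A\bm e_w$ is supported on $C$. Its entries sum to zero, because $\sum_{w'}A[w',w]p(w')=0$ and $p$ is a nonzero constant on $C$. Hence $A\bm e_w=L\bm e_w$, and so
\begin{equation}\label{eq:flow}
Lh=\bm e_u-\bm e_v.
\end{equation}
Summing \eqref{eq:flow} over the tree of $H[C]$ that contains $u$ shows that this tree also contains $v$. Since $L\succeq0$ and $Lh\ne0$, we have $h(u)-h(v)=h^\top Lh>0$.

Consider an edge of this tree that is not on the path from $u$ to $v$. Summing \eqref{eq:flow} over the side of the edge that contains neither $u$ nor $v$ shows that $h$ takes the same value at its two ends. Extend the path from $u$ to $v$ to a maximal path of the tree, with corresponding ends $u'$ and $v'$. Then $h(u')=h(u)$ and $h(v')=h(v)$. But $u'$ and $v'$ are leaves of the tree, so they are not inner. Thus $h(u')=h(v')=0$, a contradiction.
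\end{proof}

\subsection{Separating the points}\label{subsec:separate}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Since $\nu(G^=)\ge d+2$, the graph $\si(G)$ has a certificate of order $d+2$. Let $H$ be a minimal subgraph with such a certificate, and take $A$ as in Lemma~\ref{lem:minimal}. Its kernel $K$ has dimension $d+2\ge3$.

Let $\Phi$ be a linear right inverse of the restriction map from $\cA(H)$ to the symmetric bilinear forms on $K$, and let $\cA_0$ be the kernel of that map. For a linear functional $\ell\in K^*$ and $\Delta_0\in\cA_0$, put
\[
\Delta=\Delta(\ell,\Delta_0)=\Phi(\ell\otimes\ell)+\Delta_0.
\]
For a vertex $v$, let $\epsilon_v\in K^*$ be the functional $x\mapsto x(v)$. We look for $(\ell,\Delta_0)$ with the following properties.
\begin{description}
\item[(P1)] $\Delta[u,v]\ne0$ for every edge $uv$ of $H$.
\item[(P2)] If $u,v$ lie in different classes, then $\ell,\epsilon_u,\epsilon_v$ are linearly independent.
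\item[(P3)] If $u\ne v$ lie in the same class and $g=A^+(\bm e_u-\bm e_v)$, then $\ell$, $\epsilon_u$ and $x\mapsto g^\top\Delta x$ are linearly independent on $K$.
\end{description}
For each fixed pair $u,v$, the requirement fails on the common zero set of some polynomials on $K^*\times\cA_0$. So it suffices to satisfy each requirement separately. This is possible for (P1) because the matrices $\Delta(\ell,\Delta_0)$ span $\cA(H)$. It is possible for (P2) by Lemma~\ref{lem:minimal}(i) and $\dim K\ge3$.

For (P3), let $C$ be the class of $u$ and $v$. By Lemma~\ref{lem:minimal}(i), there is a nonzero $x\in K$ whose zero set is exactly $C$. The symmetric forms on $K$ that have $x$ in their kernel are spanned by the forms $\ell\otimes\ell$ with $\ell(x)=0$. Hence the matrices $\Delta(\ell,\Delta_0)$ with $\ell(x)=0$ span
\[
\cA_x=\{\Delta\in\cA(H): y^\top\Delta x=0\text{ for all }y\in K\}.
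\]
Suppose that $g^\top\Delta x=0$ for all $\Delta\in\cA_x$. By linear algebra, there is $y\in K$ such that $h=g-y$ satisfies $h^\top\Delta x=0$ for all $\Delta\in\cA(H)$. This means that
\[
h(w)x(w)=0\quad(w\in V(H)),\qquad h(w)x(w')+h(w')x(w)=0\quad(ww'\in E(H)).
\]
The first equations show that $h$ is supported on $C$. The second show that $h$ vanishes at every vertex of $C$ with a neighbor outside $C$. On the other hand, $\bm e_u-\bm e_v$ is orthogonal to $K$, so $Ah=Ag=\bm e_u-\bm e_v$. This contradicts Lemma~\ref{lem:minimal}(ii).

Thus $g^\top\Delta(\ell,\Delta_0)x\ne0$ for some $(\ell,\Delta_0)$ with $\ell(x)=0$. The functionals vanishing at $x$ form a space of dimension at least two, so after a small change we may assume that $\ell$ and $\epsilon_u$ are independent. Both vanish at $x$, while the third functional in (P3) does not. Hence the three are independent.

Now fix $(\ell,\Delta_0)$ satisfying (P1)--(P3), and apply Lemma~\ref{lem:perturb}. Here $K'=\ker\ell$, so $A_t$ is a certificate of order $d+1$ for small $t>0$. By (P1), it is nonzero on every edge when $t$ is small enough.

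We check that, for $u\ne v$, the functionals $x\mapsto x_t(u)$ and $x\mapsto x_t(v)$ on $K'$ are linearly independent for small $t>0$. For different classes this follows from (P2) and continuity. Within one class, \eqref{eq:first} gives
\[
x_t(u)\longrightarrow\epsilon_u(x),\qquad\frac{x_t(u)-x_t(v)}{t}\longrightarrow-g^\top\Delta x\qquad(t\to0),
\]
and the two limits are independent on $K'$ by (P3). By Proposition~\ref{prop:convert}, $H$ is connected and has an injective $d$-dimensional super stable realization.

The first assertion of the theorem now follows from Theorem~\ref{thm:OT}(b). Suppose that $G$ is $2$-connected. Every proper subgraph with at least two vertices has an ear in $G$. If the subgraph is spanning, take a missing edge. Otherwise, Menger's theorem gives two internally disjoint paths from an outside vertex to distinct vertices of the subgraph. So $G$ is obtained from $H$ by attaching ears, and Theorem~\ref{thm:OT}(c) completes the proof.
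\end{proof}

The strict inequality $d<\lambda(G^=)$ is needed, since $\lambda(K_n)=n-2$ and $\lambda(K_n^=)=n-1$ for $n\ge3$~\cite{OT}.

\section{Relation Among Graph Parameters}\label{sec:relation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tw(G)>d(d+5)$, then $\lambda(G^=)>d$ by Theorem~\ref{thm:bars}. Now apply Theorem~\ref{thm:injective}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nu}]
The lower bound is Theorem~\ref{thm:OT}(a). For $d=\nu(G)=\lambda(G)+1$, no component of $G$ has a $d$-dimensional super stable realization. By Theorem~\ref{thm:main}, every component has treewidth at most $d(d+5)$.
\end{proof}

These bounds limit how far graph structure alone can lower the dimension in distance geometry and matrix completion. For a simple graph $G$, the \emph{Gram dimension} $\gd(G)$ is the least $r$ such that every positive semidefinite matrix indexed by $V(G)$ agrees, on the diagonal and on the edges, with one of rank at most $r$. Laurent and Varvitsiotis~\cite{LV} proved that $\nu(G^=)\le\gd(G)\le\tw(G)+1$. The parameter $\rd(G^=)$ is the realizable dimension of Belk and Connelly~\cite{BC}.

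\begin{corollary}\label{cor:rd}
Every simple graph $G$ satisfies
\[
\tw(G)\le\rd(G^=)\,(\rd(G^=)+5)\qquad\text{and}\qquad\tw(G)\le(\gd(G)-1)(\gd(G)+4).
\]
\end{corollary}

\begin{proof}
Both $\rd(G^=)$ and $\gd(G)-1$ are at least $\lambda(G^=)$. Apply Theorem~\ref{thm:bars}.
\end{proof}

A standard count of equations shows that the quadratic order cannot be improved.

\begin{proposition}\label{prop:tight}
There is a constant $c>0$ such that, for every $d\ge4$, some $3$-regular graph $G$ has $\tw(G)\ge cd^2$, while $\lambda(G)\le\rd(G^=)<d$ and $\gd(G)\le2d$.
\end{proposition}

\begin{proof}
Random $3$-regular graphs are expanders~\cite{Bo}, and expanders have treewidth linear in their order~\cite{GM}. So there is $\alpha>0$ such that, for every even $n\ge4$, some $3$-regular graph $G$ on $n$ vertices has $\tw(G)\ge\alpha n$. Take the largest even $n$ with $3n<d(d+1)$. Then $n\ge d(d+1)/3-2\ge d^2/4$, so $\tw(G)\ge\alpha d^2/4$.

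If a system of $m$ linear equations has a positive semidefinite solution, then it has one of rank $r$ with $\binom{r+1}{2}\le m$~\cite{Ba}. Prescribing the edge lengths of $G$ takes $3n/2<\binom{d+1}{2}$ equations in the Gram matrix, so $\rd(G^=)<d$. Prescribing the diagonal and edge entries takes $5n/2<\binom{2d+1}{2}$ equations, so $\gd(G)\le2d$.
\end{proof}

By Corollary~\ref{cor:nu}, every simple graph $G$ is a subgraph of a clique-sum of graphs with $O(\nu(G)^2)$ vertices. The extremal examples above are sparse, which suggests a stronger statement that we have not been able to prove.

\begin{problem}
Is every simple graph $G$ a subgraph of a clique-sum of graphs with $O(\nu(G)^2)$ edges?
\end{problem}

Realizations can be glued along cliques. So, by the rank bound just used, a positive answer would show that $\lambda(G)+1$ and $\rd(G)+1$ agree up to a constant factor.

\begin{thebibliography}{99}

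\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{Ba} A.~Barvinok. Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput. Geom.} 13 (1995), 189--202.

\bibitem{BC} M.~Belk and R.~Connelly. Realizability of graphs. \emph{Discrete Comput. Geom.} 37 (2007), 125--137.

\bibitem{Bo} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9 (1988), 241--244.

\bibitem{CT} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 146 (2021), 219--265.

\bibitem{CdV} Y.~Colin de Verdi\`{e}re. Multiplicities of eigenvalues and tree-width of graphs. \emph{J. Combin. Theory Ser. B} 74 (1998), 121--146.

\bibitem{Co} R.~Connelly. Rigidity and energy. \emph{Invent. Math.} 66 (1982), 11--33.

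\bibitem{CGT} R.~Connelly, S.~J.~Gortler and L.~Theran. Affine rigidity and conics at infinity. \emph{Int. Math. Res. Not.} (2018), 4084--4102.

\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B} 99 (2009), 218--228.

\bibitem{Haj} M.~Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.

\bibitem{Hall} H.~T.~Hall. The Delta Theorem: a dimension bound for faithful orthogonal graph representations. arXiv:2601.01211, 2026.

\bibitem{vdH} H.~van der Holst. Graphs with magnetic Schr\"odinger operators of low corank. \emph{J. Combin. Theory Ser. B} 84 (2002), 311--339.

\bibitem{LV} M.~Laurent and A.~Varvitsiotis. A new graph parameter related to bounded rank positive semidefinite matrix completions. \emph{Math. Program.} 145 (2014), 291--325.

\bibitem{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver. Orthogonal representations and connectivity of graphs. \emph{Linear Algebra Appl.} 114/115 (1989), 439--454. Correction: 313 (2000), 101--105.

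\bibitem{OT} R.~Oba and S.~Tanigawa. Super stable tensegrities and the Colin de Verdi\`{e}re number $\nu$. arXiv:2212.04556, 2022.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{STD} S.~Sullivant, K.~Talaska and J.~Draisma. Trek separation for Gaussian graphical models. \emph{Ann. Statist.} 38 (2010), 1665--1685.

\bibitem{W} D.~Wei{\ss}auer. On the block number of graphs. \emph{SIAM J. Discrete Math.} 33 (2019), 346--357.

\end{thebibliography}

\end{document}
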